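\documentclass{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\cl}{cl}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\QQ}{\mathcal{Q}}

\begin{document}
\title{Three-coloring triangle-free graphs on surfaces in linear time, with optimal dependence on the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an algorithm that finds a $3$-coloring of an $n$-vertex graph drawn in a surface of Euler genus $g$, or decides that none exists, in time $2^{O(g+k+t)}n$. Here $t$ is the number of triangles and $k$ is the number of precolored vertices. In particular, a $3$-coloring of a triangle-free graph in a fixed surface can be found in linear time, which solves a problem of Dvo\v{r}\'ak, Kr\'al' and Thomas. The dependence on $g$ is optimal under the Exponential Time Hypothesis.
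\end{abstract}

\section{Introduction}

By Gr\"otzsch's theorem~\cite{Gro}, triangle-free planar graphs are $3$-colorable. Every other surface carries infinitely many triangle-free $4$-critical graphs, so $3$-colorability cannot be tested there by means of a finite list of obstructions. Nevertheless, Dvo\v{r}\'ak, Kr\'al' and Thomas proved the following.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{DKT7}}]\label{thm-dkt}
Fix a surface $\Sigma$ and an integer $k$. Given a triangle-free graph drawn in $\Sigma$ with at most $k$ precolored vertices, one can decide in linear time whether the precoloring extends to a $3$-coloring. If it does, one can find an extension in quadratic time.
\end{theorem}

They left open whether the coloring can be found in linear time. This is known for planar graphs~\cite{DKaT}, for graphs of girth at least five~\cite{Pos}, and for quadrangulations~\cite{DKT6}. Theorem~\ref{thm-dkt} also gives no explicit bound on the dependence on $\Sigma$ and $k$. More practical algorithms were found by Dvo\v{r}\'ak and Pek\'arek~\cite{DP} for the torus, and by Bang, Dvo\v{r}\'ak, Heath and Lidick\'y~\cite{BDHL} for near-quadrangulations of orientable surfaces; the time bound of the latter is at least quadratic. Our main result settles both the construction problem and the dependence on the genus.

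\begin{theorem}\label{thm-main}
There exists a deterministic algorithm with input
\begin{itemize}
\item $G$: an $n$-vertex graph with $t$ triangles, drawn in a surface of Euler genus $g$, and
\item $\psi$: an assignment of colors to $k$ vertices of $G$,
\end{itemize}
which in time $2^{O(g+k+t)}n$ either outputs a $3$-coloring of $G$ extending $\psi$, or correctly reports that there is none.
\end{theorem}

The surface need not be orientable, and all constants hidden in the $O$-notation in this paper are absolute. The drawing is a part of the input; for a fixed surface it can be found in linear time~\cite{Moh}. A routine reduction shows that the exponent is best possible in $g$.

\begin{observation}\label{obs-eth}
Unless the Exponential Time Hypothesis fails, no algorithm decides $3$-colorability of triangle-free graphs drawn in surfaces of Euler genus $g$ in time $2^{o(g)}n^{O(1)}$.
\end{observation}

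We do not know whether the dependence on $k$ and $t$ can be made subexponential when $g$ is fixed. Our constants are also far too large for practical use.

The proof relies on the fact, established in~\cite{DKT4,DKT6}, that in a critical graph without non-contractible $4$-cycles, the faces other than $4$-faces have total length $O(g)$. We show that, after some preprocessing, every critical subgraph can be traced by $O(g)$ binary choices and then tested by computing Pfaffians. This gives time $2^{O(g)}n^{O(1)}$. We then show that a planar part of the graph whose size exceeds its boundary by a suitable factor $2^{O(g)}$ can be made smaller, regardless of the rest of the graph, in such a way that colorings lift back. Thus a $2^{-O(g)}$ fraction of the edges can be removed in one pass.

Several tools come from earlier work. Finding reducible parts with separators is an idea of Postle~\cite{Pos}, based on hyperbolicity~\cite{PT}. Replacing parts with a short boundary is standard in kernelization~\cite{Meta}. The description of colorings by flows and homology follows~\cite{DKT6,BDHL}, and our generic patches adapt the generic quadrangulations of~\cite{DKT6}. Zero-sum arguments for flows with congruence constraints appear in~\cite{NSZ}.

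Section~\ref{sec-def} collects the results we use, and Section~\ref{sec-quad} treats near-quadrangulations. Sections~\ref{sec-red} and~\ref{sec-expl} describe the preprocessing and the tracing of critical subgraphs. We give the single-exponential algorithm in Section~\ref{sec-exp}, the reduction of planar parts in Section~\ref{sec-safe}, and the proof of Theorem~\ref{thm-main} in Section~\ref{sec-lin}.

\section{Definitions and previous results}\label{sec-def}

Graphs are simple, except that cutting a surface may duplicate edges. A \emph{surface} is a compact connected $2$-manifold, and its boundary components are \emph{cuffs}. It is \emph{closed} if it has no cuffs and \emph{planar} if it has Euler genus zero. Drawings are represented by signed rotation systems. For a drawn graph $U$, let $\gamma(U)$ be the total Euler genus of the components of a regular neighborhood of $U$. This quantity is monotone under subgraphs, additive over disjoint subgraphs, and at most the Euler genus of the surface.

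A \emph{quad} is a $2$-cell face bounded by a $4$-cycle, and a \emph{diagonal} is a pair of opposite vertices of a quad. To \emph{fold} a diagonal is to identify its vertices across the quad and suppress parallel edges. A $3$-coloring of the folded graph gives one of the original graph.

Let $\XX$ be a set of quads of a graph $F$; by default it is the set of all quads. A \emph{quad of a subgraph} $H\subseteq F$ is a member of $\XX$ whose boundary lies in $H$. If $H$ has $q$ quads, we set
$$\cost(H)=2|E(H)|-4q.$$
This is the number of sides of edges of $H$ that do not lie in quads of $H$.

\begin{theorem}[\cite{Gro,Aks,DKaT}]\label{thm-gro}
A triangle-free plane graph has a $3$-coloring, which can be found in linear time. Moreover, every $3$-coloring of a facial cycle of length at most five extends to the whole graph.
\end{theorem}

The next statement is a weakening of~\cite[Lemma 5.2]{DKT6}, which is restated as~\cite[Theorem 2.1]{DKT7}.

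\begin{theorem}\label{thm-weight}
Let $G$ be a triangle-free graph without non-contractible $4$-cycles, drawn in a surface of Euler genus $\gamma$ with at least one cuff. Suppose that the cuffs trace cycles of $G$ of total length $b$. Then $G$ has a subgraph $H$ containing these cycles such that every $3$-coloring of $H$ extends to $G$, and the faces of $H$ other than $2$-cell faces of length four have total length $O(\gamma+b)$.
\end{theorem}

\begin{lemma}\label{lem-crit}
There exists an integer $\kappa\ge 8$ as follows. Let $F$ be a triangle-free graph drawn in a surface, let $Z\subseteq V(F)$, and let $\XX$ be a set of quads. Suppose that every $4$-cycle bounds a quad of $\XX$ or has an edge in $F[Z]$. Then $F$ has a subgraph $F'\supseteq F[Z]$ such that every $3$-coloring of $F'$ extends to $F$ and $\cost(F')\le\kappa(\gamma(F)+|Z|)$.
\end{lemma}
\begin{proof}
We treat each component separately, so assume that $F$ is connected, has an edge, and is $2$-cell drawn in a closed surface of Euler genus $\gamma(F)$. If $Z=\emptyset$, then either Theorem~\ref{thm-gro} applies, or $\gamma(F)\ge1$ and we add a vertex to $Z$. Add a neighbor of each vertex of $Z$ to $Z$, and delete the $O(\gamma(F)+|Z|)$ edges of $F[Z]$. For each $z\in Z$, drill a hole at $z$ in a face that contains a deleted edge, and trace its cuff by a new $5$-cycle through $z$. All remaining $4$-cycles bound undrilled quads of $\XX$, so Theorem~\ref{thm-weight} gives a subgraph $H$. We obtain $F'$ from $H$ by removing the new $5$-cycles and restoring the deleted edges.
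\end{proof}

Let $G$ be a connected graph $2$-cell drawn in a closed surface. Put a new vertex in each face and join it to every corner of the face. The new edges divide the surface into disks, one for each edge of $G$. Two disks share a side when their edges are consecutive around a vertex; this adjacency defines the $4$-regular \emph{medial graph}. Take a set of edges that is connected in the medial graph, and glue their disks along the shared sides. We obtain a connected graph $F$ drawn in a surface $\Pi$, and we call $(F,\Pi)$ a \emph{piece}. The graph $F$ meets the cuffs only in vertices, its \emph{boundary vertices}, and each cuff contains one. Several boundary vertices may correspond to the same vertex of $G$.

\begin{lemma}\label{lem-div}
There exists a constant $c_0$ as follows. Let $\sigma\ge1$, and let $G$ be as above, with $m\ge4c_0\sigma^2(\gamma(G)+1)$ edges. In time $O(m)$ we can find edge-disjoint planar pieces containing at least $m/2$ edges in total, such that each has at most $c_0\sigma^2$ edges and at least $\sigma$ times as many edges as boundary vertices.
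\end{lemma}
\begin{proof}
From an $m$-vertex graph drawn with Euler genus $\gamma$, one can in linear time remove $O(\sqrt{(\gamma+m/r)m})$ vertices so that all components have at most $r$ vertices (see~\cite{AD}, and~\cite{Epp} for non-orientable surfaces). Apply this to the medial graph with $r=c_0\sigma^2$. If $c_0$ is large, at most $m/(32\sigma)$ vertices are removed. The components are pieces with at most $m/(8\sigma)$ boundary vertices in total. Hence the pieces violating the last condition have at most $m/8$ edges together. At most $\gamma(G)$ pieces are non-planar, and they have at most $m/4$ edges.
\end{proof}

Suppose that some edges of a drawn graph are designated as \emph{free}. A \emph{region} is a non-empty set $Q$ of quads that is connected through non-free edges. Gluing the quads along their shared non-free edges gives a surface $\Pi_Q$. An \emph{exit} of $Q$ is a non-free edge with exactly one side in $Q$, and $b(Q)$ is the number of exits. A region $Q$ is \emph{important} if $b(Q')>b(Q)$ for every region $Q'\supsetneq Q$. Delete the free edges from the dual graph and merge all faces other than quads into one sink. Important regions then give important cuts in the sense of Marx~\cite{Marx}, and we obtain the following~\cite[Section 8.2]{Book}.

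\begin{lemma}\label{lem-imp}
Each quad lies in at most $4^b$ important regions with at most $b$ exits. These regions can be listed in time $4^b$ times a polynomial in the size of the graph.
\end{lemma}

We also need a special case of a bound on the Davenport constant.

\begin{theorem}[\cite{Mes}]\label{thm-dav}
For $d\ge1$, every sequence of $11d$ elements of $\mathbf{Z}_6^d$ has a non-empty subsequence with sum zero.
\end{theorem}

\section{Near-quadrangulations}\label{sec-quad}

We use the colors $0$, $2$ and $4$, regarded as points of the circle $\mathbf{R}/6\mathbf{Z}$. A \emph{circular coloring} is a map $c$ from the vertices to this circle such that adjacent vertices are at distance at least $2$. For each $\theta\in[0,2)$, the \emph{rounding} $2\lfloor(c+\theta)/2\rfloor$ is a $3$-coloring that preserves the values $0$, $2$ and $4$. Two vertices at distance less than $2$ on the circle get the same color in some rounding.

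A \emph{cochain} is an antisymmetric real function on oriented edges. It is \emph{closed} if it sums to zero around each quad of $\XX$. For a function $\alpha$ on vertices, let $\nabla\alpha(uv)=\alpha(v)-\alpha(u)$. For a circular coloring $c$, let $\delta_c(uv)$ be the representative of $c(v)-c(u)-3$ in $[-1,1]$. The sum of $\delta_c$ around a quad is divisible by $6$ and at most $4$ in absolute value, so $\delta_c$ is closed. An edge is \emph{tight} if $|\delta_c|=1$ on it.

\begin{lemma}\label{lem-gen}
Let $H$ be a graph with at least one edge, drawn in a closed surface of Euler genus $\gamma$, and let $T\subseteq V(H)$. In polynomial time we can find $d\le\gamma+\cost(H)+|T|$ walks, each closed or with both ends in $T$, with the following property. If the sums of a closed integer cochain $z$ along these walks are divisible by $q$, then $z\equiv\nabla\alpha\pmod q$ for an integer function $\alpha$ vanishing on $T$.
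\end{lemma}
\begin{proof}
Choose a maximal forest in which no component has two vertices of $T$. In the dual, merge the faces outside $\XX$ into a root, choosing any quad as the root if there are none. Take a spanning tree of this dual that avoids the forest. By Euler's formula, at most $\gamma+\cost(H)+|T|$ edges belong to neither. Extend each of them through the forest to a walk of the required kind. Choose $\alpha$ vanishing on $T$ so that $z-\nabla\alpha$ vanishes on the forest. Modulo $q$ it then vanishes on the leftover edges. By closedness it also vanishes on the dual tree, as we see by removing leaves.
\end{proof}

The \emph{class} of an integer cochain is the vector in $\mathbf{Z}_6^d$ of its sums along these walks.

\begin{lemma}\label{lem-pfaff}
For $H$ and $T$ as in Lemma~\ref{lem-gen}, we can decide in time $2^{O(\gamma+\cost(H)+|T|)}|E(H)|^{O(1)}$ whether a given coloring $\psi$ of $T$ extends to a $3$-coloring of $H$.
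\end{lemma}
\begin{proof}
Call an edge \emph{special} if one of its sides is not in a quad. By trying all proper colorings of the ends of special edges, we can assume that these ends lie in $T$. By Lemma~\ref{lem-gen} with $q=3$, the coloring $\psi$ extends if and only if there is a closed cochain $\delta$ with values $\pm1$ that equals $\delta_\psi$ on special edges and has the sums modulo $3$ dictated by $\psi$ along the $d$ walks.

We encode such cochains by perfect matchings, using a gadget familiar from domino tilings~\cite{EKLP}. For a quad $v_1v_2v_3v_4$, let $x_i=1$ if $\delta(v_iv_{i+1})=(-1)^i$, and let $x_i=0$ otherwise. Closedness says that $x_1+x_3=x_2+x_4$. Place a $4$-cycle $p_1p_2p_3p_4$ in the quad. The solutions of this equation are exactly the indicator vectors of the sets covered by matchings of this cycle.

An edge shared by two quads requires the two corresponding bits to be equal, or to be different. Join the corresponding vertices by an edge in the first case, and by a path of length two in the second. If a special edge requires $x_i=0$, attach a pendant edge to $p_i$. The resulting graph is drawn in the same surface, and its perfect matchings map onto the closed $\pm1$ cochains with the prescribed values. Each non-prescribed value of $\delta$ is an integer affine function of the indicator of one edge of the matching.

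It remains to count perfect matchings that satisfy $d$ linear congruences modulo $3$. By summing over the characters of $\mathbf{Z}_3^d$, this reduces to $3^d$ evaluations of the matching generating function with cube roots of unity as edge weights. By Tesler's theorem~\cite{Tes}, that function is an explicit linear combination of $2^\gamma$ Pfaffians. Each of them can be evaluated exactly in polynomial time.
\end{proof}

Next we show that a large planar quadrangulation with a short boundary has a fold that suits all boundary colorings at once.

\begin{lemma}\label{lem-pair}
Let $S$ be a planar surface glued from at least $2^{24b}$ quads, with at most $b$ boundary edges, and let $T$ be its set of boundary vertices. In time $2^{O(b)}|E(S)|^{O(1)}$ we can find a diagonal $\{u,v\}$ such that every coloring of $T$ that extends to a $3$-coloring of $S$ extends to one in which $u$ and $v$ have the same color.
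\end{lemma}
\begin{proof}
Each diagonal can be tested by Lemma~\ref{lem-pfaff}, so it suffices to prove existence. Classes lie in a group $\Gamma=\mathbf{Z}_6^d$ with $d\le2b$. For each extendable coloring $\psi$ of $T$, choose a circular coloring $c=c_\psi$ extending $\psi$ with the fewest tight edges. Write its rounding for $\theta=0$ as $c+\rho$, where $\rho$ takes values in $(-2,0]$ and vanishes on $T$. Then $\varepsilon=\delta_{c+\rho}=\delta_c+\nabla\rho$ has values $\pm1$ and agrees with $\delta_c$ on tight edges. We claim the following.
\begin{quote}
$(\star)$ A closed cochain $z$ of class zero with $z(e)\in\{0,\varepsilon(e)\}$ for all $e$ vanishes on all tight edges of $c$.
\end{quote}
Indeed, $z\equiv\nabla\alpha\pmod 6$ with $\alpha$ vanishing on $T$. The map $c+\rho/2-\alpha$ is a circular coloring extending $\psi$, with cochain $(\delta_c+\varepsilon-2z)/2$. Its tight edges are tight in $c$, and they do not include any edge on which $z\neq0$. So $(\star)$ follows from the choice of $c$.

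Say that $\psi$ \emph{blocks} a diagonal $\{u,v\}$ if $c_\psi(u)-c_\psi(v)=\pm2$. In that case all edges of the quad are tight and the other diagonal is not blocked. If $\psi$ does not block $\{u,v\}$, then some rounding of $c_\psi$ gives $u$ and $v$ the same color. Fix two colorings $\psi$ and $\psi'$, with cochains $\varepsilon$ and $\varepsilon'$. Call a quad \emph{bad} if they block its two different diagonals. We show that fewer than $|\Gamma|^4$ quads are bad. This suffices, because $9^b6^{8b}<2^{24b}$, and a quad that is bad for no pair has a diagonal blocked by no coloring.

The cochains $p=(\varepsilon+\varepsilon')/2$ and $q=(\varepsilon-\varepsilon')/2$ are closed, take values in $\{0,\pm1\}$, and have disjoint supports. In a bad quad, $p$ is supported on two opposite edges and $q$ on the other two. Within every quad, pair up the edges in the support of $p$ so that paired edges have opposite signs around the quad. This divides the support into linear or cyclic sequences of edges, called \emph{strands}. The restriction of $p$ to a strand is closed. Define the strands of $q$ in the same way.

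Among any $|\Gamma|$ elements of $\Gamma$, a non-empty subfamily sums to zero. Hence by $(\star)$, fewer than $|\Gamma|$ strands of $p$ meet bad quads, and the same holds for $q$. Suppose that a strand $P$ of $p$ and a strand $P'$ of $q$ share more than $|\Gamma|^2$ bad quads. Order both strands linearly, and label each shared bad quad by the classes of $p$ and $q$ restricted to the initial segments ending at that quad. Two quads $f$ and $f'$ get the same label.

Let $z_p$ and $z_q$ be the restrictions of $p$ and $q$ to the segments of $P$ and $P'$ between $f$ and $f'$. Both have class zero. With the quads coherently oriented, each sums to $1$ around one of $f$ and $f'$, to $-1$ around the other, and to $0$ around all other quads. Thus $z_p+z_q$ or $z_p-z_q$ is closed. Since $\varepsilon=p+q$ and $\varepsilon'=p-q$, this contradicts $(\star)$ for $\psi$ or for $\psi'$.
\end{proof}

\section{Reduced graphs}\label{sec-red}

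In this section and the next, $F$ is a connected triangle-free graph drawn in a surface $\Pi$ of Euler genus $\gamma$, with $\beta$ boundary vertices. We allow two cases.
\begin{itemize}
\item The surface $\Pi$ is closed and is not the sphere, and the drawing is $2$-cell. The only \emph{host} of $F$ is then $F$ itself.
\item The pair $(F,\Pi)$ is a piece in a closed surface $\Sigma$, with $\beta\ge1$. A \emph{host} is then any triangle-free graph drawn in $\Sigma$ that contains the image of $F$ and has nothing else in the interior of $\Pi$.
\end{itemize}
Let $s=4000\kappa$. We use two reductions.

\emph{Replacement.} Let $h$ be a face of a subgraph of $F$ with at most $2s$ edges and minimum degree at least two, and suppose that $h$ is an open disk or cylinder. Cutting along the boundary of $h$ gives a graph $F_h$ in a disk or cylinder whose cuffs trace cycles. The \emph{type} of $F_h$ records these labeled cycles, which of their colorings extend to $F_h$, and which pairs of their vertices are joined by walks of length $1$, $2$ and $3$. There are finitely many types. For each, fix a triangle-free representative, and let $N$ be a bound on the numbers of edges of the representatives. If $h$ contains more than $N$ edges, replace $F_h$ by the representative of its type and suppress parallel edges. No loop or triangle arises in a host, since it would give a closed walk of length $1$ or $3$ before the replacement.

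\emph{Deletion.} Let $J\subseteq F$ have at most $\max(N+5,c_0\kappa^2)$ edges, and let $e\in E(J)$. Suppose that every $3$-coloring of $J-e$ can be turned into one of $J$ by recoloring only non-boundary vertices all of whose edges are in $J$. Then delete $e$.

Both reductions decrease the number of edges and preserve $3$-colorability of every host in both directions. By Theorem~\ref{thm-dkt} for the disk and the cylinder, we can find and perform them, and lift colorings through them, in time polynomial in the size of $F$. We say that $F$ is \emph{reduced} if neither applies. In that case every non-boundary vertex has degree at least three. Moreover, by Theorem~\ref{thm-gro}, every contractible cycle of length at most five bounds a face.

Let $Z\subseteq V(F)$. A \emph{$Z$-link} is a path of length between $2$ and $s$ that meets $Z$ exactly in its two ends, or a non-contractible cycle of length at most $s$ with exactly one vertex in $Z$. Its vertices outside $Z$ are its \emph{inner} vertices. Let $\cl(Z)$ consist of $Z$, the vertices of all paths of length at most $s$ joining distinct vertices of $Z$, and the vertices of all non-contractible cycles of length at most $s$.

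\begin{lemma}\label{lem-cl}
Let $F$ be reduced and let $Z$ contain all boundary vertices. Then every family of $Z$-links with disjoint sets of inner vertices has size $O(|Z|+\gamma)$, and $|\cl(Z)|=O(|Z|+\gamma)$.
\end{lemma}
\begin{proof}
View the links as the edges of a multigraph on $Z$. It has no $2$-cell face of length one, and $\Pi$ has at most $|Z|$ cuffs. Put two links in the same group if they bound a $2$-cell face of length two. By Euler's formula, this generates $O(|Z|+\gamma)$ groups. In a group, two links bound an open disk containing all the others. Since no replacement applies, each group has at most $N+2$ links.

For the second claim, take a maximal family of disjoint non-contractible cycles of length at most $s$. They fall into $O(|Z|+\gamma)$ homotopy classes. A class with several cycles lies in a cylinder bounded by two of them, so it has at most $N+2$ cycles. Add the vertices of these cycles to $Z$. Then, $s$ times, add to $Z$ a maximal family of links with disjoint sets of inner vertices. Each step multiplies $|Z|+\gamma$ by at most a constant. A path or cycle from the definition of $\cl(Z)$ that is not yet within $Z$ contains a link, so it gains a vertex of $Z$ in each step.
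\end{proof}

From now on, $R$ denotes the set $\cl(Z)$ for $Z$ the set of boundary vertices. If $F$ is reduced, then $|R|=O(\beta+\gamma)$.

\begin{lemma}\label{lem-R}
Let $F$ be reduced.
\begin{enumerate}[(a)]
\item If a contractible cycle has at most one vertex in $R$, then the open disk it bounds contains no vertex of $R$.
\item In any host, every cycle of length at most five through a vertex of $V(F)\setminus R$ bounds a face of $F$. Folding a quad of $F$ that has a vertex outside $R$ creates no triangle.
\item The graph $F$ has at least $|E(F)|/8-O(\beta+\gamma)$ quads.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A vertex of $R$ in the open disk lies on a path between boundary vertices, or on a non-contractible cycle, with all vertices in $R$. This path or cycle meets the given cycle in two vertices, a contradiction.

(b) By the definition of $R$, such a cycle is a contractible cycle of $F$, so it bounds a face. Let $uwvw'$ be the quad. If folding $\{u,v\}$ creates a triangle, then a path of length three joins $u$ to $v$. It forms a $5$-cycle with each of $w$ and $w'$, and one of these cycles has a vertex outside $R$. That cycle bounds a face, so $w$ or $w'$ is a non-boundary vertex of degree two, a contradiction.

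(c) We can assume that Lemma~\ref{lem-div} applies with $\sigma=\kappa$ to $F$, in the $2$-cell drawing given by its rotation system. Consider one of the resulting pieces $J$, and let $r_J$ be the number of its non-boundary vertices that lie in $R$. Apply Lemma~\ref{lem-crit} to $J$, with $Z$ consisting of its boundary vertices and its vertices in $R$. No deletion applies, so the resulting subgraph has all edges of $J$. Hence $\cost(J)\le|E(J)|+\kappa r_J$, and $J$ contains at least $(|E(J)|-\kappa r_J)/4$ quads of $F$. Sum over the pieces.
\end{proof}

\section{Exploration}\label{sec-expl}

Let $F$ be reduced. For subgraphs $U\subseteq H\subseteq F$, an \emph{attachment} of $U$ is a vertex of $U$ that lies in $R$ or is incident with an edge of $E(H)\setminus E(U)$. We say that $H$ is \emph{lean} if the following holds. Whenever $U\subseteq H$ has at least one edge, no edge of $F[R]$, and exactly $a$ attachments,
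\begin{enumerate}[(L1)]
\item $\cost(U)\le6\kappa(a+\gamma(U))$, and
\item $a\ge2$ or $\gamma(U)\ge1$.
\end{enumerate}
Minimal obstructions to coloring will turn out to be lean. The aim of this section is to show how a lean subgraph can be discovered from a small set of vertices.

Fix a non-empty set $Z_0\supseteq R$, and let the edges of $F[Z_0]$ be free. Define $\cost_0$ like $\cost$, but without counting the sides of free edges. A \emph{completion} of $H$ is a subgraph $H^+\supseteq H\cup F[Z_0]$ that minimizes $\cost_0(H^+)$ and, subject to that, has the most quads. Its \emph{chambers} are the maximal regions formed by its quads. An edge of $H^+$ is \emph{special} if it is not free and one of its sides is not in a quad of $H^+$.

Each exit of a chamber is special, and $\sum_Qb(Q)\le\cost_0(H^+)$, where the sum is over the chambers. Every chamber $Q$ is important. Indeed, adding the edges of a region $Q'\supsetneq Q$ to $H^+$ creates a new quad and increases $\cost_0$ by at most $b(Q')-b(Q)$.

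For each vertex $z$, fix an incident edge $e_z$. A \emph{seed} of a set $Z$ is a quad incident with an edge of $F[Z]$, or with an edge at medial distance at most $s(N+1)$ from $e_z$ for some $z\in Z$. There are $O(|Z|+\gamma)$ seeds.

A \emph{state} consists of a set $Z\supseteq Z_0$ and a set of \emph{known} chambers whose exits have both ends in $Z$. We consider two moves.
\begin{enumerate}[(M1)]
\item If an unknown chamber contains a seed of $Z$, declare it known and add the ends of its exits to $Z$.
\item If a $Z$-link consists of special edges, add one of its inner vertices to $Z$.
\end{enumerate}
A state is \emph{final} if neither move applies. An edge of $H^+$ is \emph{known} if it lies in $F[Z]$ or on a quad of a known chamber. Let $U$ be the graph formed by the unknown edges, and let $B$ be the graph formed by the unknown special edges.

In a final state, the quads of $U$ are exactly the quads of the unknown chambers. A vertex incident with both known and unknown edges lies in $Z$. Moreover, $B$ contains no non-contractible cycle of length at most $s$, and no path of length at most $s$ between distinct vertices of $Z$.

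\begin{lemma}\label{lem-final}
If $H$ is lean and the state is final, then either $U$ is empty or $0<\cost(U)\le12\kappa\gamma(U)$.
\end{lemma}
\begin{proof}
Suppose that $U$ is not empty. We first show that each $z\in Z\cap V(U)$ lies in a component of $B$ with at least $s/2$ edges. Otherwise, let $K$ be that component, or the single vertex $z$ if $z\notin V(B)$. Then $z$ is the only vertex of $Z$ in $K$, and all cycles of $K$ are contractible. Let $\widehat K$ be the union of $K$ and the disks bounded by its cycles. It is simply connected and contains at most $s(N+1)$ edges.

Suppose that a quad of an unknown chamber $Q$ lies outside $\widehat K$ and meets $K$. Walk around $\widehat K$, starting in this quad. The first edge we cross is unknown, and it is not special since it is not in $K$. Hence the next face is also in $Q$. Continuing, we see that all faces around $\widehat K$ are in $Q$. One of them is a seed of $Z$, by the bound on the size of $\widehat K$. So (M1) applies, a contradiction.

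Thus there is no such quad, and all unknown edges meeting $K$ lie in $\widehat K$. In particular $K$ has an edge, and $\widehat K$ meets the rest of $H^+$ only in $z$. By Lemma~\ref{lem-R}(a), no vertex of $\widehat K$ other than $z$ lies in $R$. By (L2), $H$ has no edge in $\widehat K$. We can therefore delete all unknown edges in $\widehat K$ from $H^+$, which decreases $\cost_0$. This contradicts the choice of $H^+$.

So each vertex of $Z\cap V(U)$ lies in a connected subgraph of $B$ with exactly $s/2$ edges. These subgraphs are disjoint, because $B$ has no short path between vertices of $Z$. Hence $|Z\cap V(U)|\le2\cost(U)/s$.

If $\cost(U)=0$, then the unknown chambers cover all of $\Pi$, although $Z$ has a seed; thus $\cost(U)>0$. Replacing $U$ by $U\cap H$ in $H^+$ cannot decrease $\cost_0$, and so $\cost(U)\le\cost(U\cap H)$. All attachments of $U\cap H$ lie in $Z$. By (L1),
$$\cost(U)\le6\kappa\bigl(2\cost(U)/s+\gamma(U)\bigr),$$
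and the lemma follows.
\end{proof}

\section{Single-exponential algorithm}\label{sec-exp}

By Lemma~\ref{lem-final}, a part of a lean graph can stay unknown only if its genus is proportional to its cost. We locate such parts in advance. An \emph{$r$-shallow minor} is obtained from a subgraph by contracting disjoint trees of radius at most $r$ and simplifying.

\begin{lemma}\label{lem-dense}
Let $r=800\kappa$. Given an $n$-vertex graph $G$ drawn in a surface and an integer $p$, we can in time $2^{O(p)}n^{O(1)}$ find a set $W$ of $O(\gamma(G))$ vertices with the following property. Every $r$-shallow minor of a subgraph of $G-W$ with at most $p$ vertices is $8$-degenerate.
\end{lemma}
\begin{proof}
We describe a search that either certifies the property for the current graph, or finds a non-empty subgraph $D$ with $|V(D)|=O(\gamma(D))$. We add $V(D)$ to $W$ and repeat. Since $\gamma$ is additive, this proves the lemma.

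The search performs $9r$ rounds of contractions. Suppose that at some point the current minor is not $8$-degenerate. Then it has a subgraph of minimum degree at least $9$. If this subgraph has $e$ edges, its Euler genus is at least $e/9$. Its branch sets have bounded radius, so it is a minor of a subgraph $D$ of $G$ with $O(e)$ vertices, and we stop.

Otherwise, orient the current minor with outdegree at most $8$. Label each vertex either by $0$ or by one of its outgoing edges, and contract each chosen edge whose head is labeled $0$. This contracts disjoint stars. In each round we branch over a family of $2^{O(p)}\log n$ labelings that realizes every pattern on every set of $p$ vertices; such a family is constructed in~\cite{NSS}.

Suppose that disjoint rooted trees of depth at most $r$, with at most $p$ vertices in total, contract to a graph that is not $8$-degenerate. In each round we can prescribe the labels of their vertices, using $0$ wherever we do not specify otherwise. In one round, contract all edges directed from a deepest leaf to its parent. Each vertex then has at most $8$ deepest leaves as children. In each of the next $8$ rounds, contract one of these leaves into each parent. Thus $9$ rounds decrease the depth, and distinct trees are never merged. Consequently, some branch stops with a subgraph $D$.
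\end{proof}

\begin{theorem}\label{thm-exp}
Given a triangle-free graph $G$ with $m$ edges, drawn in a closed surface of Euler genus at most $g$, we can find a $3$-coloring of $G$ or decide that none exists in time $2^{O(g)}m^{O(1)}$.
\end{theorem}
\begin{proof}
We first treat the decision problem. Apply the reductions exhaustively. After each one, consider the components separately, each in the $2$-cell drawing given by its rotation system, and discard the planar ones. So we can assume that $F=G$ is reduced and $g\ge1$.

Let $p=\kappa(g+|R|)=O(g)$, and let $W$ be given by Lemma~\ref{lem-dense}. Let $Z_0$ consist of $R$, $W$ and one arbitrary vertex. Call a region $Q$ \emph{dense} if $\Pi_Q$ has Euler genus $\gamma_Q\ge1$ and $b(Q)\le48\kappa\gamma_Q$. List the dense important regions by Lemma~\ref{lem-imp}, and greedily select pairwise disjoint ones in order of increasing size. Their genera sum to at most $g$. As \emph{extra seeds}, take one quad from each selected region, and all quads incident with exits of selected regions. There are $O(g)$ extra seeds.

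Every dense important region $Q$ contains an extra seed. Indeed, $Q$ meets a selected region $Q'$. If $Q\subseteq Q'$, then $Q=Q'$ by the order of selection. Otherwise $Q$ contains a quad incident with an exit of $Q'$.

Starting from $Z=Z_0$, with no vertex marked, perform the following branching steps as long as possible.
\begin{itemize}
\item Take an unprocessed seed of $Z$ or extra seed. Either do nothing, or choose an important region containing it and add the ends of its exits to $Z$.
\item Take a $Z$-link with no marked inner vertex. Either add one of its inner vertices to $Z$, or mark all of them.
\end{itemize}
Abort a branch if the chosen regions have more than $p$ exits in total, if the second step adds more than $2p$ vertices, or if a marked vertex enters $Z$. Then $|Z|=O(g)$ throughout. The first step occurs $O(g)$ times, and by Lemma~\ref{lem-cl} so does the second. By Lemma~\ref{lem-imp}, there are $2^{O(g)}$ branches. At the end of each, the union of $G[Z]$ and the chosen regions has cost $O(g)$, and we test it by Lemma~\ref{lem-pfaff}. We report that $G$ is $3$-colorable if all these subgraphs are.

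To prove correctness, let $H$ be a minimal non-$3$-colorable subgraph of $G$. By Lemma~\ref{lem-crit} and minimality, $\cost(H)\le p$ and (L1) holds. By Theorem~\ref{thm-gro}, (L2) holds. Let $H^+$ be a completion of $H$, so that $\cost_0(H^+)\le p$. Consider the following branch. In the first step, choose the chamber containing the seed, if there is one and it was not chosen before. In the second step, add an inner vertex incident with a special edge, if there is one. This branch is not aborted, and it ends in a final state in which no unknown chamber is dense. It suffices to show that $U$ is empty, since then the tested subgraph contains $H$.

Suppose not, and let $w=\cost(U)$. By Lemma~\ref{lem-final}, $w>0$ and $\gamma(U)\ge w/(12\kappa)$. Take a regular neighborhood of the union of $U$ and its quads. Cut it along curves just inside the cuffs of $\Pi_Q$, for all unknown chambers $Q$. This leaves the surfaces $\Pi_Q$ and a regular neighborhood of $B$. A cut along a contractible curve separates, so it preserves the total Euler genus. Any other cut decreases it by at most two. A non-contractible cuff is a closed walk in $B$ of length greater than $s$, so there are at most $w/s$ of them. Hence
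$$\gamma(B)\ge\frac{w}{12\kappa}-\frac{w}{48\kappa}-\frac{2w}{s}\ge\frac{w}{24\kappa}.$$

The intersection form on a regular neighborhood of $B$ has rank $\gamma(B)$. So the cycles of $B$ span a subspace of dimension at least $\gamma(B)$ in the $\mathbf{Z}_2$-homology of the surface. Choose $B_1\subseteq B$ of minimum degree at least two whose cycle space maps isomorphically onto this subspace. Then $B_1$ has no contractible cycle, so its girth exceeds $s$.

Each edge of $B_1$ at a vertex of $Z$ starts a path of length $s/2-1$ in $B_1$. These paths are edge-disjoint, as $B_1$ has neither a short cycle nor a short path between vertices of $Z$. So at most $3w/s$ edges of $B_1$ meet $Z$. Consequently $B_1-Z$ has a subgraph $B_2$ of minimum degree at least two, with at most $w\le p$ vertices, whose cycle space has dimension at least $w/(48\kappa)$.

Choose a maximal set of vertices of $B_2$ at pairwise distance greater than $800\kappa$, and partition $B_2$ into the corresponding Voronoi cells. The cells are connected, have radius at most $800\kappa$, and have more than $400\kappa$ vertices each. By the girth bound, they induce trees, and contracting them creates no parallel edges. The resulting minor has fewer than $w/(400\kappa)$ vertices and at least $w/(48\kappa)$ edges, so it is not $8$-degenerate. This contradicts the choice of $W$.

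Finally, we construct a coloring of a $3$-colorable reduced graph $G$. If some quad has a vertex outside $R$, then both of its folds are triangle-free by Lemma~\ref{lem-R}(b), and at least one is $3$-colorable. We find it by the decision algorithm, reduce again, and continue. Otherwise $G$ has $O(g)$ quads. By Lemma~\ref{lem-R}(c) it then has $O(g)$ edges, and we color it by exhaustive search. Planar components are colored by Theorem~\ref{thm-gro}.
\end{proof}

\section{Safe folds}\label{sec-safe}

In this section, $(F,\Pi)$ is a reduced planar piece with $\beta\ge1$ boundary vertices, in a closed surface of Euler genus at most $g$, where $g\ge1$. We take $Z_0=R$, so the free edges are those of $F[R]$. Consider a quad of $F$ with a vertex outside $R$. Its diagonal $\{u,v\}$ is \emph{safe} if every $3$-colorable host has a $3$-coloring in which $u$ and $v$ have the same color. Set
$$\ell=21\kappa g,\qquad M=132\ell,\qquad L=4M.$$
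We first show that the failure of safety has a witness of small cost.

\begin{lemma}\label{lem-wit}
Let $f$ be a quad of $F$ with a vertex outside $R$, and let $\{u,v\}$ be a diagonal of $f$. Let $G$ be a $3$-colorable host in which $u$ and $v$ always get different colors. Then there is a graph $H_1$ in a closed surface of Euler genus at most $g$, with a set $\XX\ni f$ of quads and a set $T$ of at most $16g$ vertices, as follows.
\begin{enumerate}[(a)]
\item The graph $H_1$ arises from a subgraph of $G$ by cutting along $4$-cycles that avoid $V(F)\setminus R$, capping the holes, and discarding the parts not containing $f$. The set $T$ consists of the vertices on the caps.
\item We have $\cost(H_1)\le\ell$ with respect to $\XX$.
\item No $3$-coloring of $H_1$ in which $u$ and $v$ have the same color agrees on $T$ with a $3$-coloring of $G$.
\item The non-free edges of $F$ that belong to $H_1$ form a lean subgraph $H$ of $F$ with $\cost_0(H\cup F[R])\le\ell$.
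\end{enumerate}
\end{lemma}
\begin{proof}
Let $H_0\subseteq G$ be minimal such that it contains the boundary of $f$ and all its $3$-colorings give $u$ and $v$ different colors. Start with $H_1=H_0$. While $H_1$ has a $4$-cycle that has no edge on a cap and does not bound a $2$-cell face, cut along it, cap the new holes, and keep the part containing $f$. By Lemma~\ref{lem-R}(b), these cycles avoid $V(F)\setminus R$.

A discarded part cannot be a disk without caps, since by Theorem~\ref{thm-gro} its interior could then be deleted from $H_0$. It follows that twice the Euler genus plus the number of caps never increases. So there are at most $2g$ caps, each of length at most $8$, and (a) holds. Statement (c) holds because $H_1$ meets the rest of $H_0$ only in $T$.

Let $\XX$ be the set of quads of $H_1$ other than caps. Apply Lemma~\ref{lem-crit} to $H_1$ with $Z=T\cup V(f)$. By the minimality of $H_0$, the resulting subgraph has all edges of $H_1$. Hence $\cost(H_1)\le\kappa(17g+4)\le\ell$. By Lemma~\ref{lem-R}(b), a quad of $\XX$ incident with an edge of $H$ is a quad of $F$. This gives the bound in (d).

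It remains to prove that $H$ is lean. Let $U\subseteq H$ have at least one edge and $a$ attachments. Every other vertex of $U$ has all its edges of $H_0$ in $U$. Suppose that $a\le1$ and $\gamma(U)=0$. Then $U$ contains all edges of $f$ or none of them. In the first case, color $H_0-E(U)$ as in $G$, and color $U$ by Theorem~\ref{thm-gro} so that $u$ and $v$ have the same color. In the second case, use minimality to color $H_0-E(U)$ so that $u$ and $v$ have the same color, and color $U$ by Theorem~\ref{thm-gro}. In both cases the two colorings combine after permuting colors, a contradiction. This proves (L2).

Finally, apply Lemma~\ref{lem-crit} to $U-E(f)$, with $Z$ consisting of the attachments and the vertices of $f$ in $U$. By minimality no edge is lost. Thus $\cost(U)\le\kappa(\gamma(U)+a+4)+8\le6\kappa(a+\gamma(U))$, which is (L1).
\end{proof}

A \emph{patch} is a component of a surface obtained from $\Pi_Q$, for a region $Q$ of $F$, by cutting along edges. A patch $S$ is planar, and its interior contains no free edge and no vertex of $R$. Let $|S|$ be its number of quads and $|\partial S|$ its number of boundary edges.

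A \emph{chord} of $S$ is a path that uses no boundary edge and meets the boundary exactly in its ends, which may coincide. It is \emph{trivial} if it cuts off a disk containing at most as many boundary edges as the chord has edges. We say that $S$ is \emph{generic} if all its chords of length at most $L$ are trivial, and all its non-contractible cycles disjoint from the boundary have length greater than $2L$. In a generic patch, distinct cuffs are at distance greater than $L$.

\begin{lemma}\label{lem-generic}
Let $f$ be a quad of a generic patch $S$, with a vertex at distance greater than $2M$ from the boundary of $S$. Then both diagonals of $f$ are safe.
\end{lemma}
\begin{proof}
Suppose that a diagonal $\{u,v\}$ is not safe, and apply Lemma~\ref{lem-wit}. The cuts avoid the interior of $S$, so we can regard $S$ as lying in the surface of $H_1$. Each quad of $\XX$ is a quad of $S$ or is disjoint from the interior of $S$. Indeed, a quad of $\XX$ with an edge in that interior is a quad of $F$ by Lemma~\ref{lem-R}(b). Any other quad of $\XX$ meeting the interior would contain all of it, including $f$.

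Fix a $3$-coloring $c$ of $G$, and let $\delta=\delta_c$, viewed on both $H_1$ and $S$. Classes of cochains on $H_1$, relative to $T$, lie in $\mathbf{Z}_6^d$ with $d\le g+\ell+16g\le2\ell$. We first make $\delta$ vanish on most of the boundary of $S$.

Call an edge \emph{outer} if it is a boundary edge of $S$, or an edge of $H_1$ not in the interior of $S$. In each quad of $\XX$ outside $S$, pair up edges on which $\delta$ has opposite signs around the quad. This divides the outer edges into strands, each containing at most two boundary edges of $S$. The \emph{flux} of a strand is the sum of $\delta$ over these boundary edges, with the cuffs of $S$ coherently oriented. The fluxes lie in $\{0,\pm1,\pm2\}$ and sum to zero. So the strands meeting the boundary of $S$ can be divided into groups of at most three, each of total flux zero.

For each group, restrict $\delta$ to its strands. Since the flux is zero, this extends to the interior of $S$ as an integer cochain that is closed on $S$. It is then also closed on $H_1$. By Theorem~\ref{thm-dav}, we can repeatedly remove families of groups whose classes sum to zero, until fewer than $22\ell$ groups remain. Let $z$ be the sum of the cochains of the removed groups. Then $z\equiv\nabla\alpha\pmod6$ on $H_1$, with $\alpha$ vanishing on $T$. The cochain $\delta_1=\delta-z$ is closed on $S$ and takes values in $\{0,\pm1\}$ on outer edges. It is non-zero on at most $M$ boundary edges of $S$.

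Next we change $\delta_1$ inside $S$. Give an interior edge capacity $1/2$ if both its ends are at distance at least $M$ from the boundary, and capacity $1$ otherwise. We claim that some closed cochain $\delta_2$ on $S$ agrees with $\delta_1$ on the boundary and is bounded in absolute value by the capacities. This is a flow problem in the dual of $S$. By the max-flow min-cut theorem, it suffices to check that each minimal cut has capacity at least the absolute flux of $\delta_1$ through the boundary edges on one of its sides.

That flux is at most $M$, so cuts with more than $2M$ edges satisfy the condition. As $S$ is planar and generic, any other minimal cut is a contractible cycle or a trivial chord. In the first case the flux is zero. In the second case all edges of the chord have capacity $1$, and the flux is at most its length. This proves the claim.

The cochain $\delta_2-\delta_1$ is closed on $S$ and vanishes on the boundary. Since $S$ is planar, it equals $\nabla\alpha'$ for a real function $\alpha'$ that is constant on each cuff. For a cuff $C$, let $\lambda_C$ be the function of the distance from $C$ that equals $1$ up to distance $M$, equals $0$ from distance $M+6$ on, and is linear in between. Choose $t_C\in[-3,3]$ so that $\alpha'+t_C$ is divisible by $6$ on $C$. Add $\sum_Ct_C\lambda_C$ to $\alpha'$, and add $\nabla\sum_Ct_C\lambda_C$ to $\delta_2$. Distinct cuffs are far apart, so this changes $\delta_2$ only on edges of capacity $1/2$, by at most $1/2$, and not on the edges of $f$.

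Now $|\delta_2|\le1$ everywhere, $|\delta_2|\le1/2$ on $f$, and $\alpha'\equiv0\pmod6$ on the boundary of $S$. Set $\alpha'=0$ outside $S$. Then $c-\alpha+\alpha'$ is a circular coloring of $H_1$, whose cochain is $\delta_2$ inside $S$ and $\delta_1$ on outer edges. It agrees with $c$ on $T$, and its values at $u$ and $v$ are at distance at most $1$. A suitable rounding contradicts Lemma~\ref{lem-wit}(c).
\end{proof}

\begin{lemma}\label{lem-region}
There exists $\tau=2^{O(g)}$ as follows. Given a region $Q$ with $|Q|\ge\tau|\partial\Pi_Q|$, we can find a safe diagonal in time $2^{O(g)}|Q|^{O(1)}$.
\end{lemma}
\begin{proof}
Let $A=2^{264L}$, $A'=300LA$ and $\tau=44LA'$. Every quad of $Q$ has a non-free edge, and hence a vertex outside $R$. By Lemma~\ref{lem-pair}, it suffices to find a patch with at least $A$ quads and at most $11L$ boundary edges. Alternatively, it suffices to find a quad as in Lemma~\ref{lem-generic}.

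For a patch $S$ with $h$ cuffs, let $\mu(S)=|\partial S|+3Lh$. Call $S$ \emph{large} if
$$|S|\ge A'\max(1,\mu(S)-10L).$$
If a large patch has $\mu(S)\le10L+1$, we are done.

In $\Pi_Q$, greedily choose a maximal family of disjoint non-contractible cycles of length at most $2L$ that avoid the boundary. They form at most $2|\partial\Pi_Q|$ homotopy classes. Cut along the first and the last cycle of each class. The values of $\mu$ on the resulting patches sum to at most $44L|\partial\Pi_Q|$, so one of these patches $S$ is large. If $S$ is a cylinder between two of the cycles, then $\mu(S)\le10L$ and we are done. Otherwise, by maximality, $S$ satisfies the condition on cycles in the definition of a generic patch. This condition is preserved by cutting along chords.

Two chords of length at most $L$ with the same first edge and the same last edge are now homotopic. Hence we can search for a non-trivial one by shortest path computations. Suppose that there is one, and cut along it. If it joins distinct cuffs, then $\mu$ decreases and the patch stays large. Otherwise we obtain two patches $S_1$ and $S_2$ with $\mu(S_1)+\mu(S_2)\le\mu(S)+5L$. Since the chord is non-trivial, both have smaller $\mu$ than $S$. As $\mu(S)\ge10L+2$, it follows that
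$$\max(1,\mu(S_1)-10L)+\max(1,\mu(S_2)-10L)\le\mu(S)-10L.$$
So one of them is large, and we continue with it.

Thus we can assume that $S$ is large and generic, which gives $|S|\ge24A|\partial S|$. By Lemma~\ref{lem-generic}, we can also assume that every vertex is within distance $2M$ of the boundary. Take a breadth-first forest rooted at the boundary vertices. The interior edges outside this forest form a connected graph in the dual of $S$. It consists of a spanning tree and $h-1$ further edges, where $h\le|\partial S|$ is the number of cuffs. At most $3|\partial S|$ quads are incident with these further edges or with boundary edges.

The dual tree has maximum degree at most four, so we can partition it into subtrees with between $A$ and $4A$ quads each. There are at least $6|\partial S|$ subtrees, and more than half of them are adjacent in the tree to at most two others. One of these contains none of the quads just counted. Its quads form a patch whose boundary consists of at most two non-forest edges together with forest paths between their ends and the roots. This patch has at least $A$ quads and at most $2(4M+1)\le11L$ boundary edges.
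\end{proof}

We can now treat arbitrary reduced planar pieces.

\begin{lemma}\label{lem-piece}
There exists $\sigma=2^{O(g)}$ as follows. If $|E(F)|\ge\sigma\beta$, then we can find a safe diagonal in time $2^{O(g)}|E(F)|^{O(1)}$.
\end{lemma}
\begin{proof}
We perform all possible explorations at once. Starting from $Z_0=R$, define sets $\QQ_i$ and $Z_i$ for $i\ge1$ as follows. Let $\QQ_i$ consist of the important regions $Q$ with $b(Q)\le\min(\ell,i-1)$ that contain a seed of $Z_{i-1-b(Q)}$. Let $Z_i$ consist of $\cl(Z_{i-1})$ and the ends of the exits of the regions in $\QQ_i$. By Lemmas~\ref{lem-imp} and~\ref{lem-cl}, there is a constant $c_1$ such that
$$|Z_i|\le c_1|Z_{i-1}|+c_1\sum_{b<i}2b\,4^b|Z_{i-1-b}|.$$
By induction, $|Z_i|\le(5c_1+8)^i|R|$. Hence $\QQ=\QQ_{4\ell+1}$ has $2^{O(g)}\beta$ members, and we can compute it within the time bound.

Each quad lies in at most $4^\ell$ members of $\QQ$, and there are $O(\beta)$ free edges. Thus $\sum_{Q\in\QQ}|\partial\Pi_Q|=2^{O(g)}\beta$. If Lemma~\ref{lem-region} applies to a member of $\QQ$, we are done. Otherwise the members of $\QQ$ contain $2^{O(g)}\beta$ quads in total. By Lemma~\ref{lem-R}(c), for a suitable $\sigma=2^{O(g)}$ some quad $f$ lies in no member of $\QQ$. It has a vertex outside $R$, as otherwise $\{f\}\in\QQ_1$.

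We claim that both diagonals of $f$ are safe. If not, let $H$ be the lean graph of Lemma~\ref{lem-wit}(d), and let $H^+$ be its completion. Then $\cost_0(H^+)\le\ell$, and $f$ is a quad of $H^+$. A chamber without exits is incident with a free edge, so it belongs to $\QQ_1$. Declare all such chambers known, and perform moves until the state is final.

Suppose that $Z\subseteq Z_i$ before a move. After (M2) we have $Z\subseteq Z_{i+1}$. After (M1) with a chamber $Q$, we have $Q\in\QQ_j$ and $Z\subseteq Z_j$ for $j=i+b(Q)+1$. There are at most $2\ell$ moves (M2), and the values $b(Q)+1$ over the moves (M1) sum to at most $2\ell$. Hence all known chambers belong to $\QQ$. Since $\Pi$ is planar, Lemma~\ref{lem-final} shows that all chambers are known. This includes the chamber containing $f$, a contradiction.
\end{proof}

\section{Linear-time algorithm}\label{sec-lin}

It remains to eliminate triangles and precolored vertices, and to apply the reductions in many pieces at once. Delete an edge $xy$ from the Gr\"otzsch graph, which is triangle-free and $4$-critical, and add a pendant edge $yy'$. In the resulting \emph{gadget}, $x$ and $y'$ are at distance at least four. A coloring of these two vertices extends to the gadget if and only if their colors differ. So the gadget simulates an edge without creating triangles.

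\begin{proof}[Proof of Theorem~\ref{thm-main}]
Cap the cuffs of the surface, if any. List the triangles in time $(g+1)^{O(1)}n$ by the algorithm of~\cite{CN}, and replace one edge of each by a gadget. Add three vertices representing the colors, and join them pairwise by gadgets. Join each precolored vertex by gadgets to the two colors it does not have. Inserting an edge into a rotation system increases the Euler genus by at most two. We thus obtain an equivalent instance without triangles or precolored vertices, of Euler genus $O(g+k+t)$ and with $O(n+g+k+t)$ edges.

It therefore suffices to color a triangle-free graph $G$ with $m$ edges and $\gamma(G)\le g$, where $g\ge1$, in time $2^{O(g)}m$. We treat the components separately, so assume that $G$ is connected and $2$-cell drawn. Let $\sigma$ be as in Lemma~\ref{lem-piece}, and let $r=c_0\sigma^2=2^{O(g)}$. If $m<4r(g+1)$, then Theorem~\ref{thm-exp} solves the problem in time $2^{O(g)}$.

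Otherwise, Lemma~\ref{lem-div} gives at least $m/(2r)$ edge-disjoint planar pieces, which we process one after another. If a piece is not reduced, perform one replacement or deletion in it. If it is reduced, fold a safe diagonal given by Lemma~\ref{lem-piece}. This creates no triangle, by Lemma~\ref{lem-R}(b). The two folded vertices are not both boundary vertices, since the quad has a vertex outside $R$. So we can carry out the fold without moving any boundary vertex. When parallel edges arise, we delete the copy in the current piece; for efficiency, these deletions can be postponed to the end of the pass.

At every moment, the current graph is a host of each unprocessed piece. Hence the resulting graph $G'$ is triangle-free, satisfies $\gamma(G')\le g$, and is $3$-colorable if and only if $G$ is. It has at most $(1-\frac1{2r})m$ edges. We solve $G'$ recursively. If we obtain a coloring, we lift it through the pieces in reverse order.

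Each piece has at most $r$ edges, so processing it and lifting through it take time $2^{O(g)}$. One level of the recursion therefore takes time $2^{O(g)}$ per edge. The numbers of edges on all levels sum to at most $2rm$, and so the total time is $2^{O(g)}m$.
\end{proof}

\begin{proof}[Proof of Observation~\ref{obs-eth}]
Under the Exponential Time Hypothesis, $3$-colorability of graphs with $m$ edges cannot be decided in time $2^{o(m)}$~\cite{IPZ}. Replacing every edge by a gadget gives an equivalent triangle-free graph with $O(m)$ edges. Any rotation system draws this graph in a surface of Euler genus $O(m)$.
\end{proof}

\end{document}
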